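\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=cyan]{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\PHom}{\operatorname{PHom}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\newword}[1]{{\bf \emph{#1}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Compatible bricks and perfectly clustering words]{Compatible families of bricks over tame algebras and the lengths of perfectly clustering words}
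\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the size of every maximal set of mutually compatible one-parameter families of bricks over a tame algebra, and deduce a closed formula for gentle algebras. We also determine exactly which lengths can occur in a set of words that cluster perfectly together. This classifies the cyclic types of symmetric discrete interval exchanges on any number of intervals.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A primitive word is perfectly clustering if its Burrows--Wheeler transform is weakly decreasing. Dequ\^ene, Lapointe, Palu, Plamondon, Reutenauer and Thomas \cite{DLPPRT} identified these words with certain band bricks over a gentle algebra $\Lambda_n$. The quiver of $\Lambda_n$ consists of two paths $n\to n-1\to\cdots\to 1$, and switching from one path to the other gives zero. They proved that the largest number of mutually compatible one-parameter families of band bricks over $\Lambda_n$ is $\lceil (n-1)/2\rceil$. The same number therefore bounds how many necklaces on $n-1$ letters can cluster perfectly together, which settled a conjecture of Lapointe \cite{L20} about their lengths.

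In this article we extend the count from $\Lambda_n$ to all tame algebras, and we replace the bound on the number of lengths by a complete description of the lengths.

\subsection{Families of bricks}
Let $\Lambda$ be a tame basic algebra over an algebraically closed field $k$. A module $B$ is \newword{homogeneous} if $\tau B\cong B$. A \newword{family} is a vector $h\in K_0(\proj\Lambda)$ which is the $g$-vector of infinitely many homogeneous bricks, called its \newword{members}. Two modules are \newword{orthogonal} if there is no non-zero morphism between them in either direction. Two families are \newword{compatible} if they have orthogonal members. For gentle algebras these are the notions used in \cite{DLPPRT}.

Let $\chi$ be the bilinear form on $K_0(\proj\Lambda)\otimes\bQ$ with $\chi([P],[P'])=\dim\Hom(P,P')$. Put
\[
V=\{\theta\mid \chi(\theta,\eta)+\chi(\eta,\theta)=0\text{ for all }\eta\},
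\qquad \mu(\Lambda)=\dim V-\tfrac12\rk(\chi|_V).
\]
The form $\chi|_V$ is alternating, and $\mu(\Lambda)$ is the dimension of its maximal isotropic subspaces. For a set $\cS$ of families, let $\Lambda_\cS$ be the quotient of $\Lambda$ by the ideal of elements that annihilate almost all (that is, all but finitely many) members of each family in $\cS$.

\begin{thm}[see Theorem \ref{thm:tame}]
Every inclusion-maximal set $\cS$ of mutually compatible families over a tame algebra has exactly $\mu(\Lambda_\cS)$ elements.
\end{thm}

The isotropy argument behind the upper bound is that of \cite{DLPPRT}. The main point is that this bound is always reached.

\subsection{Consequences for gentle algebras}
For a gentle quiver $(Q,R)$, let $e(Q)$ be the number of faces of even length of its ribbon graph (see Section \ref{ssec:threads}). Let $Q^{\rm b}$ consist of the arrows that occur in some band and their endpoints, with the induced relations.

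\begin{thm}[see Theorem \ref{thm:gentle}]
Over any gentle algebra, the largest number of mutually compatible one-parameter families of band bricks is
\[
\tfrac12\bigl(|Q^{\rm b}_1|-|Q^{\rm b}_0|+e(Q^{\rm b})\bigr).
\]
\end{thm}

For $\Lambda_n$ this number is $\lceil (n-1)/2\rceil$, and more is true.

\begin{thm}[see Theorem \ref{thm:pure}]
Every set of mutually compatible families over $\Lambda_n$ extends to one of size $\lceil (n-1)/2\rceil$. In other words, the band brick compatibility fan $\Sigma_n$ of \cite{DLPPRT} is pure.
\end{thm}

\subsection{Lengths of perfectly clustering words}
Let $\Phi$ be the Gessel--Reutenauer bijection from words to multisets of primitive necklaces. Call a set of necklaces \newword{clustering} if it is the set of distinct necklaces of $\Phi(w)$ for a weakly decreasing word $w$.

\begin{thm}[see Sections \ref{ssec:nec}--\ref{ssec:assembly}]\label{thm:lengths}
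Let $d,\ell_1,\dots,\ell_p$ be positive integers. An ordered alphabet of $d$ letters carries a clustering set of $p$ necklaces with lengths $\ell_1,\dots,\ell_p$ if and only if at most one $\ell_i$ is odd and one of the following holds:
\begin{enumerate}
\item $2p\le d$;
\item $2p=d+1$, and $\pm\ell_1\pm\dots\pm\ell_p=1$ for some choice of signs.
\end{enumerate}
\end{thm}

For instance, the lengths $2,4,7$ can be realized with five letters, the lengths $2,4,9$ need six, and the lengths $3,5$ never occur together. The standard permutations of weakly decreasing words are the symmetric discrete interval exchanges, and we obtain all their cyclic types.

\begin{corollary}\label{cor:types}
A partition is the cyclic type of a symmetric discrete exchange of at most $d$ intervals if and only if its distinct parts $\ell_1,\dots,\ell_p$ satisfy the conditions of Theorem \ref{thm:lengths}.
\end{corollary}

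Lapointe \cite{L19} describes the cyclic types for two and three intervals, and notes that no relation between the lengths is apparent from four intervals on. Ferenczi and Zamboni \cite{FZ} recently extended the bound of \cite{DLPPRT} on the number of necklaces to exchanges with an arbitrary permutation. Bounds of the same kind for translation surfaces are due to Naveh \cite{Na} and Lindsey \cite{Li}. Proposition \ref{prop:FZ} shows that the bound of \cite{FZ} is attained for every permutation. We do not classify the lengths for non-symmetric permutations.

\section{Tame algebras}

\subsection{\texorpdfstring{$g$}{g}-vectors and stability}
Modules are finite-dimensional, and $\hom$ stands for $\dim\Hom$. Representation-finite algebras count as tame, so that quotients of tame algebras are tame.

For $\theta=[P_0]-[P_1]$ and a module $X$, put $\theta(X)=\hom(P_0,X)-\hom(P_1,X)$. Let $f:P_1\to P_0$ be a map of projectives, with class $[f]=[P_0]-[P_1]$. Let $E(f,X)$ be the cokernel of $\Hom(P_0,X)\to\Hom(P_1,X)$. Then
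\begin{equation}\label{eq:E}
[f](X)=\hom(\Coker f,X)-\dim E(f,X).
\end{equation}
If $f$ is the minimal presentation of $M$, then $[f]=g(M)$ and $\dim E(f,X)=\hom(X,\tau M)$ \cite[Theorem 1.4]{AR}. For a homogeneous module $B$ this gives
\begin{equation}\label{eq:AR}
g(B)(X)=\hom(B,X)-\hom(X,B).
\end{equation}

A non-zero module $X$ is \newword{$\theta$-stable} if $\theta(X)=0$ and $\theta(Y)<0$ for all submodules $0\ne Y\ne X$. Non-isomorphic $\theta$-stable modules are orthogonal. From now on, a \newword{compatible set} is a set of mutually compatible families, and its members are the members of these families.

\begin{lemma}\label{lem:stable}
Any two non-isomorphic members of a compatible set $\cS$ are orthogonal. Each member of $\cS$ is stable for every linear combination of $\cS$ with positive coefficients.
\end{lemma}

\begin{proof}
By \eqref{eq:AR}, a member of $h$ is $h$-stable. Hence non-isomorphic members of one family are orthogonal.

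Let $h\neq h'$, and let a member $B$ of $h$ be orthogonal to some member of $h'$. By \eqref{eq:AR}, we have $h'(B)=0$ and $h'(Y)\le0$ for all $Y\subseteq B$. Let $B'$ be any member of $h'$. Then $\hom(B,B')=\hom(B',B)$. As $B'$ is $h'$-stable, a non-zero map $B\to B'$ is surjective and a non-zero map $B'\to B$ is injective. Their composite would be a non-zero endomorphism of the brick $B$, forcing $B\cong B'$. So $B$ is orthogonal to every member of $h'$. Exchanging the roles of $h$ and $h'$ proves the first claim. The second follows from \eqref{eq:AR}.
\end{proof}

\subsection{Generic decomposition}
Write $\theta=[P_0]-[P_1]$ where $P_0,P_1$ have no common summand, and put $\PHom(\theta)=\Hom(P_1,P_0)$. Call $\theta$ \newword{indecomposable} if a general element of $\PHom(\theta)$ is. We use the following known results.

\begin{thm}\label{thm:known}
Let $\Lambda$ be tame.
\begin{enumerate}
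\item \cite{DF,Pl} The orbit of $f\in\PHom(\theta)$ under $\operatorname{Aut}P_1\times\operatorname{Aut}P_0$ has codimension $\dim E(f,\Coker f)$.
\item \cite{DF,Pl} Every $\theta$ is a sum of indecomposable vectors $\theta_i$, unique up to order, such that $E(f_i,\Coker f_j)=0$ for $i\ne j$ and for some (equivalently, general) $f_i\in\PHom(\theta_i)$ and $f_j\in\PHom(\theta_j)$. A general element of $\PHom(\theta)$ is a direct sum of elements of the spaces $\PHom(\theta_i)$.
\item \cite{GLS}, \cite[Theorem 3.8]{PY} If $\theta$ is indecomposable, then either $E(f,\Coker f)=0$ for general $f\in\PHom(\theta)$, or $\theta$ is a family and the cokernel of a general $f$ is a member.
\item \cite[Theorem D]{CB} Almost all indecomposable modules of a given dimension are homogeneous.
\end{enumerate}
\end{thm}

\begin{lemma}\label{lem:dense}
Let $h$ be a family. The minimal presentations of its members lie in $\PHom(h)$, and every non-empty open subset of $\PHom(h)$ meets almost all of their orbits. In particular, the members have bounded dimension and $h$ is indecomposable.
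\end{lemma}

\begin{proof}
The two terms of the minimal presentation of a homogeneous brick $B$ are the projective covers of the top of $B$ and of the socle of $\tau B\cong B$. They have no common summand unless $B$ is simple, and $B$ is simple exactly when $g(B)=0$. Thus $h\ne0$ and the presentations lie in $\PHom(h)$. Their orbits have codimension $\hom(B,\tau B)=1$, and a proper closed subset contains only finitely many such orbits. Finally, $h$ is indecomposable by Theorem \ref{thm:known}(2), since these presentations are.
\end{proof}

\begin{corollary}\label{cor:decomp}
\begin{enumerate}
\item A vector has at most one expression as a sum of mutually compatible families, repetitions being allowed. In particular, compatible sets are linearly independent.
\item Every $\theta\in K_0(\proj\Lambda)$ can be written $\theta=[U]+h_1+\dots+h_s$, where $U:U_1\to U_0$ is a map of projectives with cokernel $M$, the $h_j$ are families with pairwise orthogonal members $B_j$, and
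\[
E(U,M)=0,\qquad E(U,B_j)=0,\qquad \Hom(M,B_j)=0 .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemmas \ref{lem:stable} and \ref{lem:dense}, an expression as in (1) is the decomposition of Theorem \ref{thm:known}(2). For (2), choose general $f_i$ in that decomposition. Let $U$ be the direct sum of those that fall under the first case of Theorem \ref{thm:known}(3), and let the $B_j$ be the cokernels of the others.
\end{proof}

\begin{lemma}\label{lem:quot}
Let $\bar\Lambda$ be a quotient of $\Lambda$. For each family $\bar h$ of $\bar\Lambda$, there is a family $h$ of $\Lambda$ containing almost all members of $\bar h$. The map $\bar h\mapsto h$ is injective, and it preserves and reflects compatibility. If almost all members of a family $h$ of $\Lambda$ are $\bar\Lambda$-modules, then almost all of them are members of one family $\bar h$, which is sent to $h$.
\end{lemma}

\begin{proof}
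On a dense open subset of $\PHom(\bar h)$, the cokernels form an algebraic family of modules on which $\dim\Hom_\Lambda(-,L)$ and $\dim\Ext^1_\Lambda(-,L)$ are constant for every simple $L$. So their $g$-vector $h$ over $\Lambda$ is constant. The first claim follows from Lemma \ref{lem:dense} and Theorem \ref{thm:known}(4).

If a brick is homogeneous over both algebras, then by \eqref{eq:AR} its two $g$-vectors agree on all $\bar\Lambda$-modules. Hence its $g$-vector over $\Lambda$ determines its $g$-vector over $\bar\Lambda$. This gives injectivity and, with Theorem \ref{thm:known}(4), the last claim. Orthogonality does not depend on the algebra, so Lemma \ref{lem:stable} gives the claim on compatibility.
\end{proof}

\section{The number of mutually compatible families}

Call a compatible set $\cS$ \newword{faithful} if $\Lambda_\cS=\Lambda$. In that case there is a faithful finite direct sum $X$ of members, and $X$ can be chosen to avoid any given member. Recall that $\Lambda$ then embeds in a power of $X$, and that $D\Lambda$ is a quotient of a power of $X$. For earlier uses of faithful bricks together with the Cartan form, see Mousavand and Paquette \cite{MP}.

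\begin{lemma}\label{lem:isotropic}
Let $\cS$ be a faithful compatible set, and let $B$ be a member of $h\in\cS$. Then $h\in V$, and $\eta(B)=\chi(\eta,h)$ for all $\eta$. Consequently $\cS$ spans an isotropic subspace of $V$, and $|\cS|\le\mu(\Lambda)$.
\end{lemma}

\begin{proof}
Choose $X$ avoiding $B$, so that $X$ is orthogonal to $B$. Then $\Hom(D\Lambda,\tau B)=0$ and $\Hom(B,\Lambda)=0$. By \cite[IV.2.4, IV.2.7]{ASS}, the minimal presentation of $B$ yields exact sequences
\[
0\to P_1\to P_0\to B\to0,\qquad 0\to\tau B\to\nu P_1\to\nu P_0\to0,
\]
where $\nu$ is the Nakayama functor. The first gives $\eta(B)=\chi(\eta,h)$. Since $\hom(P,\nu P')=\hom(P',P)$ for projectives $P,P'$, the second gives $\eta(B)=-\chi(h,\eta)$. Hence $h\in V$. For $h'\in\cS$ we get $\chi(h',h)=h'(B)=0$. The bound follows from Corollary \ref{cor:decomp}(1).
\end{proof}

To reach the bound we perturb a stability condition. The idea is borrowed from Wright's argument for creating new cylinders on a translation surface \cite{Wr}.

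\begin{thm}\label{thm:tame}
Let $\cS$ be a compatible set over a tame algebra $\Lambda$. Then $|\cS|\le\mu(\Lambda_\cS)$, and $\cS$ is contained in a compatible set of size $\mu(\Lambda_\cS)$. In particular, $|\cS|=\mu(\Lambda_\cS)$ if $\cS$ is inclusion-maximal.
\end{thm}

\begin{proof}
By Lemma \ref{lem:quot}, we may replace $\Lambda$ by $\Lambda_\cS$ and assume that $\cS$ is faithful. Larger compatible sets are faithful too. By Lemma \ref{lem:isotropic}, it therefore suffices to show that $|\cS|\geq\mu(\Lambda)$ when $\cS$ is faithful and inclusion-maximal.

Suppose not, and let $W$ be the span of $\cS$. There is an integer vector $\eta\in V\setminus W$ with $\chi(\eta,W)=0$. It vanishes on every member of $\cS$, by Lemma \ref{lem:isotropic}. These members have bounded dimension, so for a large integer $N$, Lemma \ref{lem:stable} shows that they are all stable for
\[
\theta=\eta+N\sum_{h\in\cS}h\ \in V\setminus W .
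\]
Write $\theta=[U]+h_1+\dots+h_s$, with $M$ and $B_j$ as in Corollary \ref{cor:decomp}(2).

We first claim that each $h_j$ belongs to $\cS$. Equations \eqref{eq:E} and \eqref{eq:AR} give $\theta(B_j)=0$. For a submodule $0\ne Y\subsetneq B_j$, they give $[U](Y)\le0$, $h_i(Y)\le0$ for all $i$, and $h_j(Y)<0$. So $B_j$ is $\theta$-stable, and hence orthogonal to every member of $\cS$ not isomorphic to it. The claim follows by maximality. In particular, $[U]\in V\setminus W$.

Next, let $B$ be a member of $\cS$. Suppose that some map $M\to B$ has image $Y\neq0$. As $Y$ is a quotient of $M$, we have $E(U,Y)=0$ and $\Hom(Y,B_j)=0$. Thus $[U](Y)>0$ and $h_j(Y)\ge0$, so $\theta(Y)>0$. This contradicts the stability of $B$. Therefore $\Hom(M,B)=0$. Moreover $[U](B)=\theta(B)-\sum_j h_j(B)=0$. By \eqref{eq:E}, it follows that $E(U,B)=0$: every map $U_1\to B$ factors through $U$.

Since $\cS$ is faithful, $U_1$ embeds in a direct sum of members. This embedding factors through $U$, so $U$ is injective. As $[U]\in V$, we obtain
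\[
0=\chi([U],[U])=[U](M)=\hom(M,M).
\]
Hence $M=0$ and $U$ is an isomorphism. Then $[U]=0$, contradicting $[U]\notin W$.
\end{proof}

\begin{remark}
Suppose that $\chi$ is non-degenerate, and define the Coxeter transformation $c$ by $\chi(\eta,c\theta)=-\chi(\theta,\eta)$. Then $V=\ker(c-1)$, and the radical of $\chi|_V$ is $V\cap\operatorname{im}(c-1)$. Hence $\mu(\Lambda)=\frac12\dim\ker(c-1)^2$.
\end{remark}

\section{Band semibricks of gentle algebras}

In this section, $\Lambda$ is the algebra of a gentle quiver $(Q,R)$. We use the string modules and the band modules $B_{z,m,\lambda}$ of \cite{BR}, with the notation of \cite{DLPPRT}. The modules $B_{z,1,\lambda}$ are homogeneous, and their $g$-vector $g(z)$ counts the peaks of $z$ minus its deeps. A band module with $m>1$ is not a brick.

A finite substring of the bi-infinite power $z^\infty$ is \newword{on top} if it is entered by an inverse arrow and left by an arrow. It is \newword{at the bottom} if it is entered by an arrow and left by an inverse arrow. Consider a collection of bands such that no string is, up to inversion, on top of one of them and at the bottom of one of them (possibly the same). By Krause's theorem \cite{Kr}, the modules $B_{z,1,\lambda}$ are then bricks, and non-isomorphic ones are orthogonal.

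There are finitely many strings and bands of each length, so every family is $g(z)$ for a band $z$ whose modules $B_{z,1,\lambda}$ are bricks. This band is unique up to rotation and inversion. Indeed, the presentations of these bricks form a constructible subset of $\PHom(g(z))$, which is dense by Lemma \ref{lem:dense}, and two such subsets meet.

\subsection{Threads and the Cartan form}\label{ssec:threads}
The \newword{threads} are the maximal non-zero paths of positive length, together with enough lazy paths for each vertex to occur exactly twice. Each arrow occurs exactly once in the threads, so there are $2|Q_0|-|Q_1|$ of them.

Let $H$ be the set of occurrences of vertices in threads. Let $\iota$ exchange the two occurrences of each vertex. Let $\sigma$ send each occurrence to the next one in its thread, and the last one to the first. The cycles of $\sigma\iota$ are the \newword{faces} of the ribbon graph of $Q$, and $e(Q)$ is the number of faces of even length.

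For $\theta\in\bQ^{Q_0}$ and $u\in H$, let $\theta(u)$ be the coordinate of $\theta$ at the vertex of $u$. Let $x^-_\theta(u)$ be the sum of the $\theta(u')$ over the $u'$ that precede $u$ in its thread, and put $x^+_\theta(u)=x^-_\theta(u)+\theta(u)$. Every non-zero path of positive length occurs exactly once in the threads, so
\begin{equation}\label{eq:chi}
\chi(\theta,\eta)=\tfrac12\sum_{u\in H}\theta(u)\bigl(x^-_\eta(u)+x^+_\eta(u)\bigr).
\end{equation}
It follows that $\chi(\theta,\eta)+\chi(\eta,\theta)=\sum_t\theta(t)\eta(t)$, where $\theta(t)$ is the sum of $\theta$ along the thread $t$. Thus $V$ consists of the vectors whose sum along every thread is zero.

The next computation parallels that of the kernel of the Thurston form of a train track \cite{BW}.

\begin{proposition}\label{prop:mu}
We have $\mu(\Lambda)=\frac12\bigl(|Q_1|-|Q_0|+e(Q)\bigr)$.
\end{proposition}

\begin{proof}
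For a function $f:H\to\bQ$ that is constant on threads, let $\delta f\in\bQ^{Q_0}$ have coordinate $f(u)+f(\iota u)$ at the vertex of $u$. Put $b=\dim\ker\delta$. Then $V$ is the orthogonal of $\operatorname{im}\delta$ for the standard inner product, so $\dim V=|Q_1|-|Q_0|+b$.

By \eqref{eq:chi}, a vector $\eta\in V$ lies in the radical of $\chi|_V$ if and only if there is an $f$ such that, for all $u$,
\[
x^-_\eta(u)+x^+_\eta(u)+x^-_\eta(\iota u)+x^+_\eta(\iota u)=2f(u)+2f(\iota u).
\]
The pairs $(\eta,f)$ with this property form a space of dimension $\rho+b$, where $\rho$ is the dimension of the radical. Put $y(u)=x^-_\eta(u)-f(u)$, so that $y(\sigma u)=x^+_\eta(u)-f(u)$. This identifies the pairs with the functions $y:H\to\bQ$ such that
\[
y(\sigma u)-y(u)=y(\sigma\iota u)-y(\iota u),\qquad y(u)+y(\sigma u)+y(\iota u)+y(\sigma\iota u)=0
\]
for all $u$. These equations say that $y(\sigma\iota u)=-y(u)$ for all $u$. Hence $\rho+b=e(Q)$, and $2\mu(\Lambda)=\dim V+\rho$ has the stated value.
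\end{proof}

\subsection{The band semibrick of a flow}
For $\theta\in V$ and an arrow $a$ starting at the occurrence $u$, put $x_a(\theta)=x_\theta^+(u)$. These numbers determine $\theta$. Let $\mathcal C$ be the cone of those $\theta\in V$ for which all $x_a(\theta)\ge0$. For $\theta\in\mathcal C$, let $Q^\theta$ be the gentle subquiver formed by the arrows with $x_a(\theta)>0$ and their endpoints.

Cutting a band $z$ into maximal directed pieces shows that $g(z)\in\mathcal C$, and that $x_a(g(z))$ is the number of occurrences of $a^{\pm1}$ in $z$. Each visit of $z$ to a vertex uses two ends of arrows, so \eqref{eq:chi} gives
\begin{equation}\label{eq:band}
\chi(\eta,g(z))=\eta(B_{z,1,\lambda})\quad\text{for all }\eta.
\end{equation}

The construction below is a form of the Dyck path model of \cite{DLPPRT} and of Berggren's flow algorithm \cite{Be}; see also Asai \cite{As} for the cone. We include a proof because we need the annihilator.

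\begin{proposition}\label{prop:flow}
Let $\theta\in\mathcal C$ be an integer vector. There is a compatible set $\cS(\theta)$ such that $2\theta$ is a combination of $\cS(\theta)$ with positive integer coefficients, and $\Lambda_{\cS(\theta)}$ is the algebra of $Q^\theta$.
\end{proposition}

\begin{proof}
We omit $\theta$ from the notation $x_a$, $x^\pm$. Say that the arrow ending at $u$ and the inverse of the arrow starting at $\iota u$ \emph{enter} $u$. Say that the arrow starting at $u$ and the inverse of the arrow ending at $\iota u$ \emph{leave} $u$. Two letters can follow each other in a string exactly when the first enters and the second leaves the same $u$.

A \emph{state} is a pair $(a,i)$ with $0\le i<x_a$, or a pair $(a^{-1},i)$ with $-x_a\le i<0$. The integer $i$ is its \emph{height}. The heights of the states entering $u$ run once through $[-x^+(\iota u),x^-(u))$. The heights of the states leaving $u$ run once through $[-x^-(\iota u),x^+(u))$, which is the same interval shifted by $\theta(u)$. So adding $\theta(u)$ to the height defines a permutation $F$ of the states.

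Each cycle of $F$ spells a power of a band. Across a substring, the height increases by the sum of $\theta$ over the vertices visited. Since arrows have non-negative heights and inverse arrows have negative heights, this sum is positive for substrings on top and negative for substrings at the bottom. By Krause's theorem, the bands give a compatible set $\cS(\theta)$. The cycles of $F$ use $a^{\pm1}$ exactly $2x_a$ times, so their $g$-vectors add up to $2\theta$.

The arrows and vertices outside $Q^\theta$ annihilate all these band modules. Conversely, let $q$ be a non-zero path of $Q^\theta$. If $a,a'$ are consecutive arrows of $q$, then $F(a,x_a-1)=(a',x_{a'}-1)$. So $q$ is a substring of one of our bands $z$. Suppose that a combination $\sum c_{q'}q'$ of non-zero paths annihilates $B_{z,1,\lambda}$ for almost all $\lambda$. Consider its matrix entry between the basis vectors at the two ends of an occurrence of $q$. Up to a power of $\lambda$, this entry is $c_q$, or it is $c_q+\lambda^{\pm1}c_{q'}$ when $z$ consists of $q$ and the inverse of another path $q'$. In both cases $c_q=0$.
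\end{proof}

\subsection{The maximum number of compatible band bricks}

\begin{thm}\label{thm:gentle}
The largest size of a compatible set is $\frac12\bigl(|Q^{\rm b}_1|-|Q^{\rm b}_0|+e(Q^{\rm b})\bigr)$. An inclusion-maximal compatible set with sum $\theta$ has size $\frac12\bigl(|Q^\theta_1|-|Q^\theta_0|+e(Q^\theta)\bigr)$.
\end{thm}

\begin{proof}
If a compatible set $\cS$ has sum $\theta$, then $\cS=\cS(\theta)$ by Corollary \ref{cor:decomp}(1). So the second claim follows from Theorem \ref{thm:tame} and Propositions \ref{prop:mu} and \ref{prop:flow}.

For the first claim we may assume that $Q=Q^{\rm b}$, since this changes neither the band modules nor their morphisms. A compatible set is linearly independent, lies in $V$, and is isotropic by \eqref{eq:band}. So it has at most $\mu(\Lambda)$ elements. Now let $\theta$ be the sum of the $g$-vectors of finitely many bands that together use every arrow. Then $\cS(\theta)$ is faithful, and by Theorem \ref{thm:tame} it extends to a compatible set of size $\mu(\Lambda)$.
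\end{proof}

\begin{example}\label{ex:faces}
For $\Lambda_n$ with $n\ge2$, the permutation $\sigma\iota$ changes the thread and lowers the vertex by one modulo $n$. There is one face of length $2n$ if $n$ is odd, and there are two faces of length $n$ if $n$ is even. The formula gives $\lfloor n/2\rfloor=\lceil (n-1)/2\rceil$.

Now take the threads $1\to2\to\dots\to n$ and $1\to n\to n-1\to\dots\to2$. The numbers of vertices and arrows are unchanged, and every arrow still lies in a band. There are $n$ faces of length two, so the maximum is $n-1$.
\end{example}

\begin{thm}\label{thm:pure}
Every inclusion-maximal compatible set over $\Lambda_n$ has $\lceil (n-1)/2\rceil$ elements.
\end{thm}

\begin{proof}
For $\theta\in V$, the two arrows $i+1\to i$ have the same value $x_i=\theta_{i+1}+\dots+\theta_n$. The numbers $x_1,\dots,x_{n-1}$ are coordinates on $V$, and $x_0=x_n=0$. If $\eta$ has coordinates $y_i$, then \eqref{eq:chi} becomes
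\[
\chi(\theta,\eta)=\sum_{i=1}^{n-1}x_i\,(y_{i+1}-y_{i-1}).
\]
Let $\cS$ be inclusion-maximal, with sum $\theta$. Let $0=i_0<\dots<i_q=n$ be the indices at which $x_i=0$, and put $n_j=i_j-i_{j-1}$. Then $Q^\theta$ is the disjoint union of the quivers of those $\Lambda_{n_j}$ with $n_j\ge2$. Hence $|\cS|=\sum_j\lfloor n_j/2\rfloor$. It remains to show that at most one $n_j$ is odd.

Otherwise, choose $j<j'$ with $n_j,n_{j'}$ odd and all the $n_l$ between them even. Define $\eta\in\mathcal C$ by $y_i=1$ if $i_{j-1}<i<i_{j'}$ and $i\equiv i_j\pmod 2$, and $y_i=0$ otherwise. Then $y_{i+1}\ne y_{i-1}$ only for $i=i_{j-1}$ and $i=i_{j'}$. Every $h\in\cS$ has zero coordinates at $i_0,\dots,i_q$, so $\chi(\eta,h)=-\chi(h,\eta)=0$. By \eqref{eq:band}, $\eta$ vanishes on the band bricks of $\cS$.

For large $N$, these bricks are therefore stable for $\theta'=N\theta+\eta\in\mathcal C$. So are the members of $\cS(\theta')$, by Lemma \ref{lem:stable}. Maximality gives $\cS(\theta')\subseteq\cS$. This is impossible, because the coordinate of $\theta'$ at $i_j$ is $1$.
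\end{proof}

\section{Perfectly clustering words}

\subsection{Necessary conditions}\label{ssec:nec}
Let $w$ be a weakly decreasing word of length $N$ on an alphabet of $d$ letters. Cut $[N]=\{1,\dots,N\}$ into the blocks on which $w$ is constant. Let $K$ reverse each block, and let $J$ reverse $[N]$. The standard permutation of $w$ is the \newword{symmetric discrete interval exchange} $T=JK$. The multiset $\Phi(w)$ consists of the necklaces read in $w$ along the cycles of $T^{-1}$.

The inverse of $\Phi$ sorts all conjugates of the given necklaces by their infinite powers, and lists their last letters \cite{GR,GRR}. It follows that a subset of a clustering set is clustering, and that the necklaces of a clustering set can be given arbitrary positive multiplicities. Also, a necklace that forms a clustering set by itself is determined by its letter counts, since these determine $w$.

We use the following elementary fact twice. If two reflections of a cycle of length $\ell$ have as product a rotation by one step, then they have two fixed points in total. If $\ell$ is odd, each has one. Counting fixed points in this way is familiar from the theory of meanders \cite{CGM}.

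\begin{proof}[Proof of necessity in Theorem \ref{thm:lengths}]
Choose $w$ so that each of the $p$ necklaces occurs once. Since $KTK=T^{-1}$, the image under $K$ of a cycle of $T$ is a cycle with the same letter counts. It carries the same necklace, so it is the same cycle. Thus $J$ and $K$ act as reflections on each cycle, and they have $2p$ fixed points in total.

Now $J$ has at most one fixed point, so at most one cycle has odd length. As $K$ has at most $d$ fixed points, we get $2p\le d+1$. If equality holds, then $N$ and all block sizes are odd. In that case $J$ and $K$ preserve parity, so all points of a cycle have the same parity. Summing $(-1)^{i+1}$ over $i\in[N]$ gives $\pm\ell_1\pm\dots\pm\ell_p=1$.
\end{proof}

\subsection{Gluing cycles}
For the converse, we start from cycles of the required lengths and construct the order on their points. The construction is a discrete version of the description of hyperelliptic surfaces by trees of cylinders \cite{Li}.

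\begin{definition}
A \newword{gluing} consists of a permutation $T$ of a finite set, a partition of its cycles into \newword{arcs} $(x,Tx,\dots,T^{m-1}x)$, and two involutions $J$ and $s$, such that:
\begin{itemize}
\item $J$ acts as a reflection on each cycle of $T$;
\item $s$ maps each arc onto an arc, possibly the same one, reversing the order;
\item some arc is a single point $x_0$ fixed by $s$;
\item the graph with edges $\{x,Jx\}$ and $\{x,sx\}$ is connected.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:convert}
If a gluing has $p$ cycles and $d\le 2p$ arcs, then there is a clustering set of $p$ necklaces on $d$ letters whose lengths are those of the cycles.
\end{lemma}

\begin{proof}
Let $N$ be the number of points, and put $Z=Js$. The group generated by $J$ and $s$ is transitive and $s$ fixes $x_0$, so $Z$ is an $N$-cycle. Label $Z^ix_0$ by $i\in[N]$. Then $s(i)\equiv-i\pmod N$ and $J(i)=N+1-i$. Let $K$ be the involution $JT$.

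If $i$ is not the last point of its arc, then $i\ne N$ and
\[
K(i+1)=JTJs(i)=T^{-1}s(i)=sT(i)=Z^{-1}K(i).
\]
Here $K(i)\ne1$, since otherwise $T(i)=x_0$, whereas $T(i)$ is not the first point of its arc. So $K(i+1)=K(i)-1$. Consequently $[N]$ splits into at most $d$ maximal intervals on which $K$ has slope $-1$. Being an involution, $K$ permutes these intervals.

The involutions $J$ and $K$ have $2p$ fixed points in total, so $K$ has at least $2p-1$. They lie in distinct intervals, each of which is then preserved by $K$. At most one interval remains, so it is preserved too. Hence $T=JK$ is a symmetric exchange of at most $d$ blocks.

Finally, a cycle of $T$ is $K$-invariant. So it meets a block in an odd number of points exactly when it contains a fixed point of $K$ in that block. Every cycle contains a fixed point of $K$. Thus different cycles have different letter counts, and their necklaces are distinct.
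\end{proof}

\subsection{Arranging one cycle}
Write $\la c_1,\dots,c_t\ra$ for the involution of an interval that reverses consecutive blocks of sizes $c_1,\dots,c_t\ge0$. A \newword{pattern} is an involution of an interval with exactly one fixed point. For even $a,b\geq 0$, we say that $\la a,1,b\ra$ has \newword{type A}, and that $\la1,a,b\ra$ and $\la b,a,1\ra$ have \newword{type B}.

Suppose that a cycle is to be cut into an \newword{entry} arc of odd size $m$, some \newword{legs} of even sizes $b_1\le\dots\le b_j$, and an \newword{exit} arc whose size $m'$ is odd or zero. Suppose also that an entry pattern is given. An \newword{arrangement} consists of the following choices:
\begin{itemize}
\item a cyclic order of these arcs, and a reflection $J$ of the cycle;
\item the entry pattern or its mirror image, placed on the entry arc;
\item an involution $\la a_i,b_i-a_i\ra$ on each leg, with $a_i$ even.
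\end{itemize}
Draw \emph{upper} edges for $J$, and \emph{lower} edges for the other involutions. The fixed point of the entry pattern is the \newword{source}.

If $m'>0$, the arrangement \newword{produces} a pattern $P$ on the exit arc if the components of this graph are a path from the source to the fixed point of $P$, and paths joining the pairs exchanged by $P$. If $m'=0$, it \newword{closes} if the graph is connected.

\begin{lemma}\label{lem:step}
Assume one of the following:
\begin{enumerate}
\item all $b_i>m$, and we may choose between an entry pattern of type A and one of type B;
\item the entry pattern is $\la1,m-1\ra$.
\end{enumerate}
If $m'>0$, then one can produce a pattern of type A, and one can also produce a pattern of type B. If $m'=0$, then one can close. In case (2), if there are no legs and $m'>0$, then one can produce $\la m'-1,1\ra$.
\end{lemma}

\begin{proof}
We simplify the graph by contracting paths to edges, and by deleting initial parts of the path that starts at the source, which moves the source. Neither operation affects the outcome. We use two observations, valid for even $c\ge0$.
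\begin{itemize}
\item[(i)] The reversals of $[1,c]$ and $[1,c+2]$ form the single path
\[c+1,\ 2,\ c-1,\ 4,\ \dots,\ 1,\ c+2.\]
\item[(ii)] The reversals of $[1,c]$ and $[2,c+1]$ form the single path
\[1,\ c,\ 3,\ c-2,\ \dots,\ 2,\ c+1.\]
\end{itemize}
A \emph{row} is a list of points whose upper edges reverse the whole list; it may be read from either end. We meet two kinds of rows, $[c,1,M]$ and $[1,c,M]$. Here $1$ is the source, $c$ is a block of even size reversed by lower edges, and $M$ consists of the exit arc and the unused legs, in an order still to be chosen. For $c=0$ the two kinds coincide.

\emph{The entry.} Take the pattern $\la a,1,b\ra$. If $a=b=0$, choose $J$ so as to obtain the row $[0,1,M]$. Otherwise we may assume $b\ge2$ by taking the mirror image. Let $J$ reverse the first $a+2$ points of the entry arc, and hence also the rest of the cycle. By (i), the path from the source covers these $a+2$ points and reaches the first point of the block $b$. It continues to the last point of that block. What remains is the row $[b-2,1,M]$.

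Now take the pattern $\la1,a,b\ra$, with $M$ non-empty. Let $J$ reverse the interval formed by the last point of $M$, the source and the block $a$. By (i), this interval contracts to an upper edge between the first two of its points. What remains is the row $[1,b,M]$.

So in case (1) we can reach a row of the first kind and, if $M$ is non-empty, a row of the second kind. In both, $c+2\le m+1$. In case (2), with $M$ non-empty, the pattern $\la1,m-1,0\ra$ leads to a row with $c=0$, which is of both kinds. In case (2) with $M$ empty, we take the row $[1,m-1]$ itself.

\emph{The legs.} Place the smallest unused leg, of size $b\ge c+2$, at the far end of the row. For $i\le c+1$, contract the upper edge between the $i$-th points from the two ends. Let $M'$ be $M$ without this leg.

For the row $[c,1,M]$, give the leg blocks of sizes $c+2$ and $b-c-2$, counted from the far end. By (i), the path from the source covers the contracted points and reaches the $(c+2)$-th point from the far end. What remains, read from that end, is $[1,b-c-2,M']$.

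For the row $[1,c,M]$, give the leg blocks of sizes $c$ and $b-c$. By (ii), the path covers the contracted points and reaches the first point of the block $b-c$. It continues to the last point of that block. What remains is $[b-c-2,1,M']$.

Thus each leg exchanges the two kinds. The new value of $c$ is at most $b-2$, so the next leg is large enough. If both kinds could be reached at the start, both can be reached once all legs are used.

\emph{The exit.} If $m'=0$, the rows $[c,1]$ and $[1,c]$ are connected, because their two reversals differ by a translation by one step.

For $m'>0$, consider first a row made of a block $c$ followed by $r$ points without lower edges, where $r\geq2$ is even. A lower edge followed by an upper edge is a translation by $r$. So there is no closed loop, and the paths join those points $y,y'>c$ with $y+y'\equiv c+1\pmod r$. This is a reflection of $\bZ/r\bZ$ without fixed points. On the last $r$ points it therefore has the form $\la a,b\ra$, with $a,b$ even and $a\ge2$.

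For the row $[c,1,M]$, apply this with $r=m'+1$, counting the source as the first of the $r$ points. The pattern produced is $\la a-2,1,b\ra$, of type A. If $m'=1$, it is also of type B. For the row $[1,c,M]$ with $m'\ge3$, the source is joined to the last point. Removing both points and taking $r=m'-1$, we produce $\la a,b,1\ra$, of type B. Finally, the row $[1,0,M]$ produces $\la m'-1,1\ra$.
\end{proof}

\subsection{Realizing the lengths}\label{ssec:assembly}
We build a gluing from a chain of arranged cycles, as follows.
\begin{itemize}
\item On the entry arc of the first cycle, of size $\Delta$, let $s=\la1,\Delta-1\ra$, with fixed point $x_0$. This counts as one arc of the gluing if $\Delta=1$, and as two arcs otherwise.
\item To a leg of size $b$, attach by $s$ a new cycle of length $b$ consisting of one arc. Every $\la a,b-a\ra$ with $a$ even is a reflection of this cycle. So a suitable choice of $J$ on it gives the desired lower edges on the leg.
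\item Attach each exit arc by $s$ to the entry arc of the next cycle. Contracting the paths through the earlier cycles places the mirror image of the produced pattern on this entry arc. Reversing the orientation of all earlier cycles gives the pattern itself.
\end{itemize}
If the last cycle closes, the result is a gluing. If it has $p$ cycles in all, then it has $2p-1$ arcs when $\Delta=1$, and $2p$ arcs otherwise.

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:lengths}]
By Lemma \ref{lem:convert}, it suffices to construct a gluing with the given cycle lengths and at most $2p$ arcs, and with $2p-1$ arcs when some signed sum of the lengths equals $1$.

Suppose first that all lengths are even, so that no signed sum equals $1$. Order them as $\ell_1\le\dots\le\ell_p$. Put $m_0=1$ and $m_i=\ell_i-m_{i-1}$. By induction, $m_i$ is odd and $0<m_i<\ell_i$. Give the $i$-th cycle an entry of size $m_{i-1}$, an exit of size $m_i$ and no legs. By Lemma \ref{lem:step}(2), we can successively produce the patterns $\la m_i-1,1\ra$. Let $s$ reverse the last exit arc. The graph is connected because the row $[m_p-1,1]$ is, and there are $2p$ arcs.

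Now suppose that exactly one length is odd. For a multiset $A$, write $\Sigma A$ for its sum. Split the lengths into two multisets $A$ and $A'$ so that the odd number $\Delta=\Sigma A-\Sigma A'$ is positive and as small as possible. Then $\Delta=1$ if some signed sum equals $1$. Every $\ell\in A$ satisfies $\ell\ge\Delta$. Indeed, minimality forces $\Delta-2\ell<0$, and then $2\ell-\Delta\ge\Delta$.

Start with $m=\Delta$. We maintain an odd positive integer $m$, and a splitting $A,A'$ of the unused lengths, such that:
\begin{enumerate}
\item[(a)] $\Sigma A=m+\Sigma A'$;
\item[(b)] the even elements of $A$ exceed $m$;
\item[(c)] except at the start, the even elements of $A'$ exceed $m$, and the chain built so far can be arranged to produce either type of pattern on an exit arc of size $m$.
\end{enumerate}

If $A$ has an even element, let $\ell$ be the smallest one. Let $b_1\le b_2\le\cdots$ be the even elements of $A'$. Take $j\ge0$ maximal such that the odd number $m'=\ell-m-b_1-\dots-b_j$ is positive. Add to the chain a cycle of length $\ell$ with entry $m$, legs $b_1,\dots,b_j$ and exit $m'$. By Lemma \ref{lem:step}, in case (2) at the start and in case (1) afterwards, it can produce either type. Replace $(m,A,A')$ by
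\[
\bigl(m',\ A'\setminus\{b_1,\dots,b_j\},\ A\setminus\{\ell\}\bigr).
\]
Condition (a) is preserved. Condition (b) holds by the maximality of $j$. Condition (c) holds because $m'<\ell$ and $\ell$ was the smallest even element of $A$.

Eventually $A$ has no even element. It is non-empty by (a), so it consists of the odd length, which equals $m+\Sigma A'$. Add a last cycle of this length, with entry $m$, the elements of $A'$ as legs, and no exit. It closes by Lemma \ref{lem:step}. We have used every length once and obtained the required gluing.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:types}]
Sufficiency follows from Theorem \ref{thm:lengths}, since multiplicities can be chosen freely. Conversely, choose one necklace of each length that occurs. These necklaces form a clustering set, to which the theorem applies.
\end{proof}

\subsection{Arbitrary permutations}
Fix a permutation of $d$ intervals. Let $\Omega$ be the skew-symmetric matrix such that the exchange with length vector $\lambda$ translates the intervals by $\Omega\lambda$. Ferenczi and Zamboni \cite{FZ} prove that the letter-count vectors of the distinct necklaces of a discrete exchange are linearly independent and pairwise $\Omega$-orthogonal. There are thus at most $d-\frac12\rk\Omega$ of them. The perturbation used in Theorem \ref{thm:tame} shows that this bound is sharp.

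\begin{proposition}\label{prop:FZ}
For every permutation, some discrete exchange has exactly $d-\frac12\rk\Omega$ distinct necklaces.
\end{proposition}

\begin{proof}
Among the length vectors with positive integer entries, choose $\lambda$ with the most distinct necklaces. Let $W$ be the span of their letter-count vectors, which contains $\lambda$. If the bound is not attained, there is a rational vector $\eta\notin W$ that is $\Omega$-orthogonal to $W$.

View the exchange as a map of a real interval. Each necklace, with letter-count vector $v$, codes the orbit of a half-integer point, and this orbit avoids the discontinuities. For $\lambda'=\lambda+\varepsilon\eta$ with $\varepsilon>0$ small and rational, the same point follows the same itinerary for one period. It then returns to itself, since its total displacement is $v^{T}\Omega\lambda'=0$. After clearing denominators, we get a discrete exchange having all the previous necklaces. It has a further one because $\lambda'\notin W$, a contradiction.
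\end{proof}

\section{Example: five letters \texorpdfstring{$(n=6)$}{(n=6)}}

By Theorem \ref{thm:pure}, every maximal compatible set over $\Lambda_6$ has three families. By Theorem \ref{thm:lengths}, three integers are the lengths of a clustering set on five letters exactly when only one of them is odd and one of them differs by $1$ from the sum of the other two.

We carry out the construction for the lengths $2,2,5$. Here $A=\{5\}$, $A'=\{2,2\}$ and $\Delta=1$. The chain has a single cycle, arranged as the row $(x_0,u_1,u_2,v_1,v_2)$ with legs $(u_1,u_2)$ and $(v_1,v_2)$. The attached cycles are $(u_1',u_2')$ and $(v_1',v_2')$, with $s(u_i)=u'_{3-i}$ and $s(v_i)=v'_{3-i}$, and $J$ exchanges the two points of each. Iterating $Js$ from $x_0$ lists the points as
\[
v_2,\ v_2',\ u_1,\ u_1',\ u_2,\ u_2',\ v_1,\ v_1',\ x_0 .
\]
With this numbering, $T=(1\,9\,3\,5\,7)(2\,8)(4\,6)$. This is the symmetric exchange with blocks of sizes $1,1,3,1,3$, and indeed
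\[
\Phi(543332111)=\{(13315),(14),(23)\}.
\]

\end{document}
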